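\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\subs}{\subseteq}

\title{Unavoidable traces of large set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every sufficiently large family of sets has a star, a costar or a chain of order $q$ as a trace. Let $M(q)$ be the maximum size of a family with no such trace. Balogh and Bollob\'as conjectured that $M(q)\le q^{O(q)}$, and this was recently proved by Hanneke and Shaeiri. We show that this is not the true order of growth: $M(q)\le 2^{q(\log q)^{1-c}}$ for an absolute constant $c>0$ and all large $q$. We also give a construction showing that $M(q)\ge(3+2\sqrt2)^{q-o(q)}$.
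\end{abstract}

\section{Introduction}

Let $H$ be a family of subsets of a set $X$. The \emph{trace} of $h\in H$ on $Y\subs X$ is $h\cap Y$. A set $Y$ of $q$ points is called
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item a \emph{star} of $H$ if $\emptyset$ and all the sets $\{y\}$, $y\in Y$, are traces on $Y$;
\item a \emph{costar} of $H$ if $Y$ and all the sets $Y\setminus\{y\}$, $y\in Y$, are traces on $Y$;
\item a \emph{chain} of $H$ if, for some ordering $y_1,\dots,y_q$ of $Y$, all the sets $\{y_1,\dots,y_i\}$, $0\le i\le q$, are traces on $Y$.
\end{itemize}
We refer to these as \emph{patterns of order $q$}, and write $M(q)$ for the maximum size of a family with no pattern of order $q$. There is no restriction on the size of $X$. In the incidence matrix of $H$, the three patterns are an identity matrix, its complement and a triangular matrix of ones, each with one additional constant row. Some authors omit this row, which shifts $q$ by at most one.

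The finiteness of $M(q)$ is a Ramsey theorem for set systems. It was discovered several times, by Ding, Oporowski, Oxley and Vertigan~\cite{doov}, by Alekseev~\cite{alekseev}, by Gravier, Maffray, Renault and Trotignon~\cite{gmrt}, and by Balogh and Bollob\'as~\cite{bb}. It is used in the study of matroid minors, hereditary graph classes and forbidden configurations. The same patterns define the star number and the threshold dimension in learning theory (see~\cite{hs,hy}).

Balogh and Bollob\'as~\cite{bb} proved a doubly exponential bound on $M(q)$ and conjectured a bound of the form $q^{O(q)}$. Anstee and Lu~\cite{al} showed that $M(q)\le 2^{O(q^2)}$. Very recently, Hanneke and Shaeiri~\cite{hs} proved the conjecture. They showed that a family of VC-dimension $d$ with no pattern of order $q$ has at most $q^{O(d)}$ members, and that the exponent in this statement has to be linear in $d$. Since $d$ can be as large as $q-1$, this leaves open whether $q^{\Theta(q)}$ is the true order of $M(q)$. Our main result answers this question in the negative. All logarithms are in base $2$.

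\begin{THM}\label{thm:upper}
For all sufficiently large $q$,
\[
M(q)\le 2^{\,q(\log q)^{199/200}}.
\]
In particular, $M(q)=q^{o(q)}$.
\end{THM}

In the language of graphs, if $N$ vertices on one side of a bipartite graph have distinct neighbourhoods, then the graph contains an induced matching, co-matching or half graph of order $\Omega\big(\log N/(\log\log N)^{199/200}\big)$. Random graphs show that one cannot hope for more than $O(\log N)$. We have not optimised the constant $199/200$, and we do not decide whether $M(q)=2^{O(q)}$.

For the lower bound, the classical construction takes $q-1$ disjoint linear orders and all unions of their initial segments with at most $q-1$ points in total (see~\cite{ft,gmrt}). It has $\binom{2q-2}{q-1}=4^{q-o(q)}$ members. Our second theorem raises the base from $4$ to $5.828\ldots$.

\begin{THM}\label{thm:lower}
For every $q\ge2$, we have $M(q)\ge q^{-4}\,(3+2\sqrt2)^{q-1}$.
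\end{THM}

Section~\ref{sec:lower} contains the short proof of Theorem~\ref{thm:lower}. In Section~\ref{sec:tools} we outline the proof of Theorem~\ref{thm:upper} and collect some tools. Sections~\ref{sec:weights} and~\ref{sec:nested} describe the structure of a critical counterexample, and in Section~\ref{sec:upper} we show that none exists.

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=q-1$. The number of vectors $z\in\mathbb Z^n$ with $\sum_i|z_i|\le n$ is
\[
\sum_{j=0}^n2^j\binom nj^2\ \ge\ \max_j\left(2^{j/2}\binom nj\right)^2\ \ge\ \frac{(1+\sqrt2)^{2n}}{q^2}.
\]
Classify these vectors by the sums $u=\sum_i\max(z_i,0)$ and $v=\sum_i\max(-z_i,0)$, and take a largest class. It has at least $q^{-4}(3+2\sqrt2)^n$ elements. To each $z$ in this class we assign the set
\[
h_z=\{(i,j):1\le i\le n,\ -n<j\le z_i\}.
\]
These sets are distinct. If $j<j'$, then every set containing $(i,j')$ also contains $(i,j)$. Hence a star or a costar has at most one point for each $i$, and its order is at most $n$. A chain is contained in $h_z\setminus h_{z'}$ for some $z,z'$ in the class, and
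\[
|h_z\setminus h_{z'}|=\sum_i\max(z_i-z_i',0)\le u+v\le n.\qedhere
\]
\end{proof}

\section{Cells and shattered sets}\label{sec:tools}

We begin with an informal account of the upper bound. Suppose that each of two subfamilies has a pattern on which the other subfamily does not vary. Then parts of the two patterns can be joined. Hanneke and Shaeiri~\cite{hs} iterate this operation, starting from single points and tracking the product of the largest orders of the three patterns. This takes about $\log q$ rounds, each of which costs a factor $2^{O(q)}$. We would like to start from a large shattered set instead. The obstacle is that a join only keeps the points at which the other subfamily takes the right value. These may be exactly half of the points, in which case nothing is gained.

We therefore study families in which no join gains anything. By duality, the points can then be weighted so that every pattern has weight at most $1$, while every large subfamily has patterns of weight almost $1$. This is very restrictive. Members from nested parts of the family must cut such a pattern into equal halves, and two of these cuts cannot be positively correlated. We then ask how much information a random member reveals on a pattern of weight almost $1$. If it is small, we can build a chain of weight almost $1$ while keeping a shattered set in reserve, and appending that set makes the chain too heavy. If it is large at many nested levels, then two of the cuts can be made positively correlated.

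We now fix the notation for the rest of the paper. Let $q$ be large and $\ell=\log q$. Let $K$ be the largest power of two not exceeding $\ell^{1/160}$, and put
\begin{gather*}
d=\lfloor q/K\rfloor,\qquad b=10d\log\ell,\qquad B=4q\log\ell,\qquad J=K^4,\qquad n=K^{49},\\
\tau=K^{-10},\qquad \kappa=qK^{-7},\qquad \delta=K^{-49},\qquad \Gamma=5JB,\qquad \Delta=3n\Gamma.
\end{gather*}
Inequalities are claimed only for sufficiently large $q$, and implicit constants are absolute. Suppose for a contradiction that $H$ has no pattern of order $q$ and $|H|=\lceil 2^{q\ell^{199/200}}\rceil$. Finitely many points distinguish the members of $H$, so we may take $X$ to be finite.

We identify a set with its indicator function. Stars, costars and chains are called $0$-, $1$- and $2$-\emph{patterns} respectively. A subset of an $s$-pattern is an $s$-pattern. A set is \emph{shattered} if all its subsets are traces on it. Such a set is a pattern of all three types, so $H$ shatters no set of size $q$. For $V\subs H$, let $D(V)$ be the set of points at which the members of $V$ do not all agree. Every pattern of $V$ lies in $D(V)$. The total mass of a measure $\nu$ is denoted by $|\nu|$, and entropy by $\Ent$. The standard facts about entropy and relative entropy that we use can be found in~\cite{ct}.

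The joining operation is immediate from the definitions.

\begin{LEMMA}\label{lem:join}
Let $V_1,\dots,V_r\subs F\subs H$, and let $Y_a$ be an $s$-pattern of $V_a$ for each $a$. Then $\bigcup_aY_a$ is a disjoint union and is an $s$-pattern of $F$ in each of the following cases.
\begin{enumerate}
\item $s\in\{0,1\}$, and all members of $V_a$ equal $s$ on $Y_{a'}$ whenever $a'\ne a$.
\item $s=2$, and all members of $V_a$ equal $1$ on $Y_{a'}$ for $a'<a$ and $0$ on $Y_{a'}$ for $a'>a$.
\end{enumerate}
\end{LEMMA}

The next lemma combines the Sauer--Shelah lemma~\cite{sauer,shelah} with a leave-one-out argument known from learning theory (see~\cite{hanneke,hy}).

\begin{LEMMA}\label{lem:cells}
Let $\rho$ be a probability measure on $H$, let $\nu$ be a finite measure on $X$, and let $Z\subs X$ with $|Z|\le q$. There is a set $S$ with $Z\subs S\subs Z\cup\operatorname{supp}\nu$ and $|S|\le2q\ell^3$ such that the following holds. The traces on $S$ partition $H$ into at most $2^B$ \emph{cells}, and the cell $C$ containing a random member $h\sim\rho$ satisfies $\E\,\nu(D(C))\le2|\nu|/\ell^3$.
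\end{LEMMA}

\begin{proof}
We may assume $|\nu|=1$. Let $m=\lfloor q\ell^3\rfloor$, fix $h\in H$, and sample $x_1,\dots,x_{m+1}$ independently from $\nu$. Call $i$ \emph{pivotal} if some member of $H$ differs from $h$ at $x_i$ and agrees with $h$ at all $x_j$ with $j\ne i$. The points with pivotal indices are distinct. Those at which $h=0$ form a star and the others form a costar, so there are fewer than $2q$ of them. By symmetry, $m+1$ is pivotal with probability at most $2q/(m+1)\le2/\ell^3$. Averaging over $h$, some choice of $S=Z\cup\{x_1,\dots,x_m\}$ gives the required bound. By the Sauer--Shelah lemma there are at most $(2e\ell^3)^q\le2^B$ cells.
\end{proof}

A \emph{pair} $P=(R,U)$ consists of a non-empty family $R\subs H$ and a set $U\subs X$. Its \emph{size} $N(P)$ is the number of traces of $R$ on $U$. A \emph{subpair} of $P$ is a pair $(V,W)$ with $V\subs R$ and $W\subs U$. The pair $P$ is \emph{simple} if $N(P)=|R|$. The following lemma controls the effect of deleting points.

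\begin{LEMMA}\label{lem:delete}
Let $(R,U)$ be simple. There are measures $\nu_h$ on $U$, for $h\in R$, with $|\nu_h|=\log|R|\le q\ell$ and the following property. If $V\subs R$, $E\subs X$ and $\nu_h(E)\le t$ for all $h\in V$, then $V$ has at least $2^{-t}|V|$ traces on $U\setminus E$.
\end{LEMMA}

\begin{proof}
Order $U$ and let $g$ be uniform in $R$. Set
\[
\nu_h(x)=-\log\Prob\big[g(x)=h(x)\mid g(y)=h(y)\text{ for all }y<x\big].
\]
These numbers sum to $\log|R|$. Now fix a trace on $U\setminus E$ and generate a function on $U$ point by point. Outside $E$ copy the fixed trace, and in $E$ use the conditional law of $g$ given the earlier values (arbitrarily if it is undefined). A member $h$ with the fixed trace is generated with probability $2^{-\nu_h(E)}$. Hence at most $2^t$ members of $V$ have this trace.
\end{proof}

Two pairs $(R_1,U_1)$ and $(R_2,U_2)$ are \emph{separated} if $D(R_1)\cap U_2=D(R_2)\cap U_1=\emptyset$. We define the \emph{height} $\hgt(P)$ recursively. It is $-1$ if $N(P)=1$, and at least $0$ otherwise. For $j\ge0$, it is at least $j+1$ if and only if $P$ has two separated subpairs of height at least $j$. The height depends only on the set of traces, and does not increase on passing to a subpair. The next bound follows from an argument of Hanneke and Shaeiri~\cite{hs}, which we reproduce in the appendix.

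\begin{LEMMA}\label{lem:height}
Every pair has height at most $15\ell$.
\end{LEMMA}

Call $P$ \emph{saturated} if $N(P)\ge2$ and every subpair of size greater than $2^{-b}N(P)$ has the same height as $P$. A saturated pair has a large shattered set on which every trace is popular.

\begin{LEMMA}\label{lem:cube}
If $(R,U)$ is simple and saturated, then there is a set $Q\subs U$ of size $d$ such that each subset of $Q$ is the trace of at least $2^{-B-2}|R|$ members of $R$.
\end{LEMMA}

\begin{proof}
Apply Lemma~\ref{lem:cells} with $\rho$ uniform on $R$, $\nu=\E_{h\sim\rho}\nu_h$ and $Z=\emptyset$, and intersect the cells with $R$. If $h,h'$ are independent uniform members of $R$, with cells $C,C'$, then $\E\,\nu_{h'}(D(C))\le2q/\ell^2=o(d)$. Thus, with probability $1-o(1)$, at least half of the members $g$ of $C'$ satisfy $\nu_g(D(C))\le d$, and the same holds with $C$ and $C'$ exchanged.

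Suppose that the cells of measure at least $2^{-b/2}$ have total measure at least $1/2$. Then we can find two such cells with the above property. By Lemma~\ref{lem:delete}, the separated subpairs $(C,U\setminus D(C'))$ and $(C',U\setminus D(C))$ have size at least $2^{-b/2-d-1}|R|>2^{-b}|R|$. They therefore have the same height as $(R,U)$, which is impossible.

The cells of measure less than $2^{-B-2}$ have total measure at most $1/4$. So at least $2^{b/2}/4$ cells have measure between $2^{-B-2}$ and $2^{-b/2}$. Since $2^{b/2}/4>(2eq\ell^3/d)^d$, the Sauer--Shelah lemma shows that their traces on $S$ shatter a set of size $d$.
\end{proof}

\section{A critical pair}\label{sec:weights}

For a pair $P=(R,U)$, let $\mathcal C_s(P)$ be the convex hull of the indicator vectors of the $s$-patterns of $R$ contained in $U$. Define
\[
\Phi(P)=\max\Big\{\sum_{x\in U}\big(w_0(x)w_1(x)w_2(x)\big)^{1/3}:\ w_s\in\mathcal C_s(P)\Big\}.
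\]
By H\"older's inequality, $\Phi(P)<q$. Moreover, $\Phi$ does not increase on passing to a subpair, and $\Phi(P)\ge d$ for saturated $P$ by Lemma~\ref{lem:cube}.

Put $\epsilon=\delta^2/256$ and $A=\Delta/\epsilon=O(K^{151}q\log\ell)$. Let $P_0=(F,X_0)$ be a pair which maximises
\begin{equation}\label{eq:potential}
\log N(P)-2b\hgt(P)-A\log\max\{\Phi(P),d/2\}.
\end{equation}
Comparing it with $(H,X)$ and using Lemma~\ref{lem:height}, we get
\[
\log N(P_0)\ge\log|H|-2b(15\ell+1)-A\log(2q/d)=(1-o(1))\,q\ell^{199/200}>\Delta+1.
\]
For a subpair $P$ of $P_0$, write $\loss(P)=\log N(P_0)-\log N(P)$. Maximality gives
\begin{equation}\label{eq:loss}
\loss(P)\ge2b\big(\hgt(P_0)-\hgt(P)\big).
\end{equation}
In particular $P_0$ is saturated, so $\Phi(P_0)\ge d$. Maximality also gives $\max\{\Phi(P),d/2\}\ge2^{-\loss(P)/A}\Phi(P_0)$, and hence
\begin{equation}\label{eq:plateau}
\Phi(P)\ge(1-\epsilon)\Phi(P_0)\qquad\text{whenever }\loss(P)\le\Delta.
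\end{equation}
From now on, all pairs are subpairs of $P_0$ and all patterns lie in $X_0$.

\begin{LEMMA}\label{lem:weights}
There are weights $\lambda_0,\lambda_1,\lambda_2:X_0\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item Every $s$-pattern $Y$ of $F$ satisfies $\lambda_s(Y)\le1$.
\item $\lambda_0(x)\lambda_1(x)\lambda_2(x)\ge(2q)^{-3}$ for all $x\in X_0$.
\item If $\loss(V,W)\le\Delta$, then there are a measure $\mu$ on $W$ with $1-\delta\le|\mu|\le1$ and independent random sets $Y^0,Y^1,Y^2\subs W$ such that $Y^s$ is an $s$-pattern of $V$ and
\begin{equation}\label{eq:profile}
\lambda_s(x)\,\Prob[x\in Y^s]=\mu(x)\qquad\text{for all $x$ and $s$}.
\end{equation}
\end{enumerate}
\end{LEMMA}

\begin{proof}
The geometric mean of $w_0,w_1,w_2\ge0$ is the infimum of $\frac13\sum_s\lambda_sw_s$ over the convex set of positive triples with $\lambda_0\lambda_1\lambda_2\ge1$. Apply this at each point. The sets $\mathcal C_s(P_0)$ are compact and convex, so the minimax theorem gives weights with $\lambda_0\lambda_1\lambda_2\ge1$ everywhere and
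\[
\tfrac13(m_0+m_1+m_2)\le(1+\epsilon)\Phi(P_0),
\]
where $m_s>0$ is the maximum $\lambda_s$-weight of an $s$-pattern of $F$. Multiplying the $\lambda_s$ by constants with product $1$, we can replace each $m_s$ by $(m_0m_1m_2)^{1/3}$. Now divide all weights by $(1+\epsilon)\Phi(P_0)\le2q$. This gives (i) and (ii).

For (iii), let $w_0,w_1,w_2$ attain $\Phi(V,W)$ and put $\alpha_s=\lambda_sw_s$. Then $|\alpha_s|\le1$ by (i), and $\sum_x(\alpha_0\alpha_1\alpha_2)^{1/3}\ge1-2\epsilon$ by \eqref{eq:plateau}. H\"older's inequality gives $|\alpha_0|\ge1-6\epsilon$ and $\sum_x\sqrt{\alpha_0\alpha_s}\ge1-3\epsilon$ for $s=1,2$. Therefore
\[
\|\alpha_0-\alpha_s\|_1\le\|\sqrt{\alpha_0}-\sqrt{\alpha_s}\|_2\,\|\sqrt{\alpha_0}+\sqrt{\alpha_s}\|_2\le2\sqrt{6\epsilon}\le5\sqrt\epsilon.
\]
So $\mu=\min(\alpha_0,\alpha_1,\alpha_2)$ has mass at least $1-16\sqrt\epsilon=1-\delta$. To obtain $Y^s$, take a random $s$-pattern with mean $w_s$ and keep each of its points $x$ with probability $\mu(x)/\alpha_s(x)$.
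\end{proof}

We call $(\mu,Y^0,Y^1,Y^2)$ as in (iii) a \emph{profile} of $(V,W)$. A profile of a subpair is also a profile of the pair. To \emph{restrict} a profile to a set $T$, we restrict $\mu$ to $T$ and intersect each $Y^s$ with $T$. This preserves \eqref{eq:profile}, but may reduce the mass.

\section{Nested sequences}\label{sec:nested}

In this section we record what follows from the fact that no join has weight greater than $1$. A \emph{nested sequence} of length $r$ and \emph{defect} $\theta$ consists of a random member $h^*\in F$ and, for $1\le a\le r$, random objects
\[
h_a\in F,\qquad V_a\subs F,\qquad \mu_a,\qquad Y_a^0,\ Y_a^1,\ Y_a^2,
\]
where $\mu_a$ is a measure of mass at most $1$ and $Y_a^s$ is empty or an $s$-pattern of $V_a$. We require the following for all $s$.
\begin{enumerate}[label=(N\arabic*)]
\item If $a<a'$, then all members of $V_a$ agree with $h_a$ on $Y^s_{a'}$, and all members of $V_{a'}$ agree with $h^*$ on $Y_a^s$.
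\item $\E\,\lambda_s(Y_a^s\cap T)=\E\,\mu_a(T)$ for every set $T$ determined by $h_1,\dots,h_{a-1},h^*$.
\item $\E|\mu_a|\ge1-\theta$.
\end{enumerate}
Every fixed subsequence of a nested sequence is nested, with the same $h^*$ and the same defect. We use notation such as $\mu(h=0)$ for $\mu(\{x:h(x)=0\})$.

\begin{LEMMA}\label{lem:nested}
The following hold for nested sequences of defect $\theta$ and for $\sigma\in\{0,1\}$.
\begin{enumerate}
\item If the length is $r+1$, then
\[
\E\sum_{a=1}^r\lambda_2\big(Y_a^2\cap\{h_1=\dots=h_{a-1}=0,\ h^*=1\}\big)\ge1-2^r\theta-\E\,\mu_{r+1}(h_1=\dots=h_r=0).
\]
\item If the length is $2$, then $\E\,\mu_1(h^*=\sigma)$ and $\E\,\mu_2(h_1=\sigma)$ are both $\frac12+O(\theta)$.
\item If the length is $3$, then $\E\,\mu_3(h_1=h_2=\sigma)\le\frac14+O(\theta)$.
\item Let the length be $3$ and $s\in\{\sigma,2\}$. Let $Y$ be any $s$-pattern of $V_3$ on which all members of $V_a$ agree with $h_a$, for $a=1,2$. Then
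\[
\E\,\lambda_s\big(Y\cap\{h_1=h_2=\sigma\}\big)+\E\,\mu_3(h_1=h_2=\sigma)\le\tfrac12+O(\theta).
\]
\end{enumerate}
\end{LEMMA}

\begin{proof}
Consider a sequence of length $r+1$. We form two kinds of joins. For $\sigma\in\{0,1\}$, keep the points of $Y_a^\sigma$ at which $h_1=\dots=h_{a-1}=\sigma$ and, if $a\le r$, also $h^*=\sigma$. By (N1) and Lemma~\ref{lem:join}, they form a $\sigma$-pattern.

For $\omega\in\{0,1\}^r$, order the families by placing $V_a$ before all of $V_{a+1},\dots,V_{r+1}$ if $\omega_a=0$, and after all of them if $\omega_a=1$. Keep the points of $Y_a^2$ at which $h_i=\omega_i$ for all $i<a$ and, if $a\le r$, also $h^*=1-\omega_a$. They form a chain.

All these patterns have weight at most $1$. For a uniformly random $\omega$, a point of $Y_a^2$ is kept with probability $2^{-\min(a,r)}$, and these $r+1$ probabilities sum to $1$. So the expected weight of the chain, averaged over $\omega$, is at least $1-\theta$. For each individual $\omega$ it is therefore at least $1-2^r\theta$. Taking $\omega=0$ proves (i).

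For (ii), put $u^\sigma=\E\,\mu_1(h^*=\sigma)$ and $z^\sigma=\E\,\mu_2(h_1=\sigma)$. The four joins give $u^\sigma+z^{\sigma'}\le1$ for all $\sigma,\sigma'$. As $u^0+u^1\ge1-\theta$ and $z^0+z^1\ge1-\theta$, all four numbers are $\frac12+O(\theta)$.

For length $3$, define $u^\sigma$ as before and put
\[
v^{\sigma,\sigma'}=\E\,\mu_2(h_1=\sigma,\ h^*=\sigma'),\qquad z^{\sigma,\sigma'}=\E\,\mu_3(h_1=\sigma,\ h_2=\sigma').
\]
The joins give
\begin{align}
u^\sigma+v^{\sigma,\sigma}+z^{\sigma,\sigma}&\le1,\label{eq:star}\\
1-4\theta\le u^{1-\sigma}+v^{\sigma,1-\sigma'}+z^{\sigma,\sigma'}&\le1.\label{eq:chain}
\end{align}
By (ii), the numbers $u^0$, $u^1$ and $z^{\sigma,\sigma}+z^{\sigma,1-\sigma}$ are $\frac12+O(\theta)$. Hence \eqref{eq:chain} with $\sigma'=1-\sigma$ shows that $v^{\sigma,\sigma}=z^{\sigma,\sigma}+O(\theta)$. Substituting this into \eqref{eq:star} proves (iii).

Finally, let $y$ be the first term in (iv), and use $Y$ in place of $Y_3^s$ in the joins. If $s=\sigma$, we get $u^\sigma+v^{\sigma,\sigma}+y\le1$, which gives (iv). If $s=2$, we get $u^{1-\sigma}+v^{\sigma,1-\sigma}+y\le1$. Then $y\le z^{\sigma,\sigma}+4\theta$ by \eqref{eq:chain}, and (iv) follows from (iii).
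\end{proof}

We will twice use these estimates in the following way. Let $\pi$ be a random measure of mass at most $1$, and let $f_1,\dots,f_m$ be random $\{0,1\}$-valued functions with average $\bar f$. Suppose that $\E\int f_i\,d\pi\ge\frac12-O(\theta)$ for all $i$, and $\E\int f_if_j\,d\pi\le\frac14+O(\theta)$ for all $i\ne j$. Expanding the square gives
\begin{equation}\label{eq:moment}
\E\int\big(\bar f-\tfrac12\big)^2d\pi\le\frac1m+O(\theta).
\end{equation}

\section{The upper bound}\label{sec:upper}

Let $X^+$ be the set of points $x$ with $\lambda_s(x)\ge\tau/q$ for all three $s$. A pattern has fewer than $q$ points, so \eqref{eq:profile} shows that every profile satisfies $\mu(X_0\setminus X^+)\le3\tau$. For a probability measure $\rho$ on $F$ and a set $T$, let $\Ent_\rho(T)$ be the entropy of the trace on $T$ of a random member $h\sim\rho$. The \emph{$\rho$-information} of a profile is
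\[
\E\,\Ent_\rho\big((Y^0\cup Y^1\cup Y^2)\cap X^+\big).
\]
The next lemma is the main step of the proof.

\begin{LEMMA}\label{lem:phase}
Let $(R,U)$ be a simple saturated pair with $\loss(R,U)\le2n\Gamma$, and let $\nu_h$ be as in Lemma~\ref{lem:delete}. There are a probability measure $\rho$ on $R$ and a subpair $(V,W)$ of $(R,U)$ such that
\begin{enumerate}[label=(\alph*)]
\item $\rho(h)\le2^\Gamma/|R|$ for all $h$;
\item $N(V,W)\ge2^{-\Gamma}|R|$;
\item $\rho\{h:\nu_h(D(V))>q\}\le1/\ell$;
\item every profile of $(V,W)$ has $\rho$-information greater than $\kappa$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Suppose not. Then for every triple $(\rho,V,W)$ satisfying (a)--(c), we can fix a profile of $(V,W)$ whose $\rho$-information is at most $\kappa$. We will construct a chain of weight greater than $1$.

The set given by Lemma~\ref{lem:cube} is both a star and a costar. So at least $d/2$ of its points satisfy $\lambda_0(x),\lambda_1(x)\le4/d$. Let $Q$ be the set of these points. By Lemma~\ref{lem:weights}(ii),
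\begin{equation}\label{eq:Qweight}
\lambda_2(x)\ge\frac{d^2}{128q^3}\ge\frac1{200K^2q}\qquad\text{for }x\in Q.
\end{equation}
Let $\beta$ be the product measure on $\{0,1\}^Q$ in which each coordinate is $0$ with probability $0.9$. Choose a trace on $Q$ according to $\beta$, and let $h^*$ be a uniformly random member of $R$ with this trace. The law $\rho_0$ of $h^*$ satisfies $\rho_0(h)\le2^{B+2}/|R|$.

We keep $h^*$ hidden and perform $J+1$ steps. Let $\rho_{a-1}$ be the conditional law of $h^*$ given everything seen before step $a$. We also maintain a set $E_{a-1}$ of excluded points, with $E_0=\emptyset$. Step $a$ is as follows, and all its random choices use fresh randomness.
\begin{enumerate}[label=\arabic*.]
\item Apply Lemma~\ref{lem:cells} with $\rho_{a-1}$, $\nu=\E_{h\sim\rho_{a-1}}\nu_h$ and $Z=Q$. Sample $h_a\sim\rho_{a-1}$ and let $C_a$ be its cell. Put
\[
V_a=\{h\in C_a\cap\operatorname{supp}\rho_{a-1}:\nu_h(E_{a-1})\le q\},\quad W_a=U\setminus E_{a-1},\quad E_a=E_{a-1}\cup D(C_a).
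\]
\item If $V_a\ne\emptyset$ and $(\rho_{a-1},V_a,W_a)$ satisfies (a)--(c), restrict its fixed profile to $X^+$. Let $\mu_a$ be the resulting measure, and sample the patterns $Y_a^0,Y_a^1,Y_a^2$. Otherwise the step \emph{fails}, and we put $\mu_a=0$ and $Y_a^s=\emptyset$.
\item Reveal the trace of $h^*$ on $Y_a^0\cup Y_a^1\cup Y_a^2$.
\end{enumerate}
Thus $\rho_a$ is $\rho_{a-1}$ conditioned on the revealed trace.

\begin{CLAIM}
This process gives a nested sequence of defect $4\tau$.
\end{CLAIM}

To see (N1), let $a<a'$. Then $Y_{a'}^s$ avoids $D(C_a)$, and $V_{a'}$ lies in the support of $\rho_a$. Property (N2) follows from \eqref{eq:profile}, since the patterns are sampled with fresh randomness. As $\delta+3\tau+4/\ell\le4\tau$, it remains to show that step $a$ fails with probability at most $4/\ell$. We exclude four events.

First, each step reveals fewer than $3q$ bits. So, except with probability $J2^{-q}$, each trace revealed before step $a$ had conditional probability at least $2^{-4q}$. In that case $\rho_{a-1}(h)\le2^{4qJ+B+2}/|R|$ for all $h$, which gives (a).

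Second, $h^*$ and $h_a$ are conditionally independent with law $\rho_{a-1}$, so $\E\,\nu_{h^*}(D(C_a))\le2q/\ell^2$. By Markov's inequality, (c) fails with probability at most $2/\ell$.

Third, the same estimate for the earlier steps gives $\E\,\nu_{h_a}(E_{a-1})=\E\,\nu_{h^*}(E_{a-1})\le2Jq/\ell^2$. Hence $h_a\notin V_a$ with probability at most $2J/\ell^2$.

Fourth, there are at most $2^B$ cells, so the probability that $h_a\in V_a$ and $\rho_{a-1}(V_a)<2^{-B}/\ell$ is at most $1/\ell$.

Outside these events, Lemma~\ref{lem:delete} gives $N(V_a,W_a)\ge2^{-q-4qJ-2B-2}|R|/\ell\ge2^{-\Gamma}|R|$, which is (b). This proves the claim.

\medskip
We next find a chain of weight almost $1$ which uses only a few of the steps. Let $f_a$ be the indicator of $\{h_a=0\}$ for $a\le J$, and let $\pi=\mu_{J+1}$. By Lemma~\ref{lem:nested}(ii) and (iii), applied to subsequences, and by \eqref{eq:moment}, we have $\E\int(\bar f-\frac12)^2d\pi=O(K^{-4})$. Put $r=6\log K$, so that $0.6^r\le K^{-4}$. Then
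\[
\E\int\bar f^{\,r}d\pi\le0.6^r+100\,\E\int\big(\bar f-\tfrac12\big)^2d\pi=O(K^{-4}).
\]
The left-hand side is the average of $\E\int f_{a_1}\cdots f_{a_r}\,d\pi$ over all $r$-tuples of indices. Hence there is a fixed set $I\subs\{1,\dots,J\}$ with $|I|\le r$ and $\E\,\pi(h_a=0\text{ for all }a\in I)=O(K^{-4})$. Let
\[
L=\bigcup_{a\in I}\big\{x\in Y_a^2:\ h^*(x)=1,\text{ and }h_i(x)=0\text{ for all }i\in I\text{ with }i<a\big\}.
\]
Since $2^r\tau=K^{-4}$, Lemma~\ref{lem:nested}(i) for the subsequence $I\cup\{J+1\}$ gives
\begin{equation}\label{eq:almost}
\E\,\lambda_2(L)\ge1-O(K^{-4}).
\end{equation}

We now extend $L$ by a part of the set $Q'=\{x\in Q:h_a(x)=0\text{ for all }a\in I\}$. Let $\eta_a$ be the relative entropy, with respect to $\beta$, of the law of the trace on $Q$ under $\rho_a$. Then $\E\,\eta_a$ is the mutual information between the trace of $h^*$ on $Q$ and the first $a$ steps. Only the third part of a step gives information about $h^*$, and its expected amount is at most $\kappa$ by the choice of the profiles. Thus
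\[
\E\,\eta_a\le J\kappa=qK^{-3}\qquad\text{for }a\le J.
\]
Let $p_a(x)=\rho_{a-1}\{h:h(x)=0\}$. Since $\beta$ is a product measure, Pinsker's inequality gives $2\sum_{x\in Q}(p_a(x)-0.9)^2\le\eta_{a-1}$. By the Cauchy--Schwarz inequality and $|Q|\ge d/2$,
\[
\E\sum_{x\in Q}|p_a(x)-0.9|\le2|Q|/K.
\]
Consequently, if $T\subs Q$ is determined before step $a$, then $\E|T\cap\{h_a=0\}|\ge0.9\,\E|T|-2|Q|/K$. Applying this successively for $a\in I$, and noting that $0.9^r\ge K^{-0.913}$, we obtain
\[
\E|Q'|\ge\big(0.9^r-20/K\big)|Q|\ge K^{-0.92}|Q|.
\]

Let $G=\operatorname{supp}\rho_J$, and let $Q''$ be a largest subset of $Q'$ shattered by $G$. We claim that $|Q''|\ge|Q'|/100-\eta_J$. Indeed, if $|Q''|\le|Q'|/100$, then $G$ has at most $2^{0.081|Q'|}$ traces on $Q'$, by the Sauer--Shelah lemma. Each has $\beta$-probability at most $0.9^{|Q'|}\le2^{-0.152|Q'|}$. The relative entropy is at least the logarithm of the reciprocal of the $\beta$-measure of the support, so $\eta_J\ge0.07|Q'|$, and the claim follows. Therefore
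\[
\E|Q''|\ge K^{-0.92}|Q|/100-qK^{-3}\ge qK^{-1.93},
\]
and \eqref{eq:Qweight} gives $\E\,\lambda_2(Q'')\ge K^{-3.93}/200$.

All members of $G$ agree with $h^*$ on $L$, so they equal $1$ there. For $a\in I$, all members of $V_a$ agree with $h_a$ on $Q$, so they equal $0$ on $Q''$. Apply Lemma~\ref{lem:join} to the families $V_a$, $a\in I$, in increasing order, followed by $G$. It shows that $L$ and $Q''$ are disjoint and that their union is a chain of $F$. By \eqref{eq:almost}, its expected weight is at least $1-O(K^{-4})+K^{-3.93}/200>1$. This contradicts Lemma~\ref{lem:weights}(i).
\end{proof}

It remains to show that the conclusion of Lemma~\ref{lem:phase} cannot hold at many nested levels.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We construct simple saturated pairs $P_i=(R_i,U_i)$ for $1\le i\le n+1$. Let $P_1$ be obtained from $P_0$ by keeping one member for each trace. Given $P_i$, let $\nu_h^i$ be its measures from Lemma~\ref{lem:delete}, and apply Lemma~\ref{lem:phase} to get a measure $\rho_i$ and a subpair $(V,W)$. Let $P_{i+1}$ be a simple subpair of $(V,W)$ which maximises $\log N-b\hgt$. This quantity drops by at most $\Gamma$ in each round, so
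\[
\loss(P_{i+1})\le i\Gamma+b\big(\hgt(P_0)-\hgt(P_{i+1})\big).
\]
Together with \eqref{eq:loss}, this gives $\loss(P_{i+1})\le2i\Gamma$. In particular $N(P_{i+1})\ge2$, and $P_{i+1}$ is saturated by maximality. So the construction can continue.

Fix a profile $(\mu,Y^0,Y^1,Y^2)$ of $P_{n+1}$ and a member $h^*\in R_{n+1}$. By (d), the profile has $\rho_i$-information greater than $\kappa$ for every $i\le n$. By subadditivity of entropy, there are a type $s$ and a set $I$ of at least $n/3$ indices such that $Y=Y^s$ satisfies
\begin{equation}\label{eq:entropy}
\E\,\Ent_{\rho_i}(Y\cap X^+)\ge\kappa/3\qquad\text{for all }i\in I.
\end{equation}
Let $\sigma=1$ if $s=1$, and $\sigma=0$ otherwise. Define the random measure $\pi$ by
\[
\pi(T)=\tfrac12\big(\lambda_s(Y\cap T)+\mu(T)\big).
\]
It has mass at most $1$, and $\E\,\pi=\mu$.

For each $i$ and each outcome of $Y$, apply Lemma~\ref{lem:cells} with $\rho_i$, $\nu=\mu$ and $Z=Y$. For $g\in R_i$, let $G_i(g)$ be the set of members $h\in R_i$ in the cell of $g$ which satisfy $\nu^i_h(D(R_{i+1}))\le q$. Call $g$ \emph{$i$-good} if
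\[
g\in G_i(g),\qquad\rho_i(G_i(g))\ge2^{-B}/\ell,\qquad\mu\big(D(G_i(g))\big)\le1/\ell.
\]
By (c) and Lemma~\ref{lem:cells}, a random $g\sim\rho_i$ is $i$-good with probability at least $1-3/\ell$.

\begin{CLAIM}\label{claim:good}
Fix the outcome of $Y$. If $g$ is $i$-good, then $\mu(g=\sigma)\ge\frac12-O(\delta)$. If moreover $g'$ is $j$-good and $i<j$, then $\pi(g=g'=\sigma)\le\frac14+O(\delta)$.
\end{CLAIM}

Let $g$ be $i$-good, and let $V\subs G_i(g)$ satisfy $|V|\ge2^{-B-2}|G_i(g)|$. By (a) and Lemma~\ref{lem:delete}, the pair $(V,U_i\setminus D(R_{i+1}))$ has size at least $2^{-q-2B-2-\Gamma}|R_i|/\ell\ge2^{-2\Gamma}|R_i|$. Its loss is therefore at most $\Delta$, and it has a profile.

For the first assertion, take such a profile for $V_1=G_i(g)$, and put $h_1=g$. Follow it by $V_2=R_{n+1}$, with a fresh copy of our fixed profile restricted to the complement of $D(V_1)$. This is a nested sequence of defect $\delta+1/\ell\le2\delta$, so Lemma~\ref{lem:nested}(ii) applies.

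For the second assertion, put $V_2=G_j(g')$ and $h_2=g'$, and take a profile of $(V_2,U_j\setminus D(R_{j+1}))$, with measure $\mu'$. Apply Lemma~\ref{lem:cells} to the uniform measure on $G_i(g)$ and to $\mu'$. It gives $V_1\subs G_i(g)$ with $|V_1|\ge2^{-B-2}|G_i(g)|$ and $\mu'(D(V_1))\le1/\ell$. Pick $h_1\in V_1$, and put $V_3=R_{n+1}$. Equip the three families with the following profiles, sampled independently:
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item for $V_1$, a profile of $(V_1,U_i\setminus D(R_{i+1}))$;
\item for $V_2$, the profile just chosen, restricted to the complement of $D(V_1)$;
\item for $V_3$, our fixed profile, restricted to the complement of $D(G_i(g))\cup D(V_2)$.
\end{itemize}
Since $V_2\cup V_3\subs R_{i+1}$ and $h^*\in V_3\subs R_{j+1}$, this is a nested sequence of defect $\delta+2/\ell\le2\delta$. The families $V_1$ and $V_2$ do not vary on $Y$. Moreover, $h_1=g$ on $Y\cup\operatorname{supp}\mu_3$, and $|\mu|-|\mu_3|\le2/\ell$. Lemma~\ref{lem:nested}(iv) now proves the claim.

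\medskip
The claim holds for all good $g$ and $g'$, so we are free to choose them in a correlated way. Given $Y$, order the points of $Y\cap X^+$ and assign to them independent uniform variables $\xi_x\in[0,1]$. For each $i\in I$, generate $g_i\sim\rho_i$ point by point, using the same variables for all $i$. Namely, let $p_i(x)$ be the conditional $\rho_i$-probability of the value $\sigma$ at $x$, given the values of $g_i$ at the earlier points, and set $g_i(x)=\sigma$ if and only if $\xi_x<p_i(x)$. Then complete $g_i$ according to its conditional law. Given $Y$, each $g_i$ has law $\rho_i$, so it is independent of $Y$.

Let $f_i$ be the indicator of $\{g_i=\sigma\}$. Then $\E\int f_i\,d\pi=\E\,\mu(g_i=\sigma)$. Each $g_i$ is $i$-good with probability at least $1-3/\ell$, so Claim~\ref{claim:good} and \eqref{eq:moment} give
\begin{equation}\label{eq:small}
\E\int\big(\bar f-\tfrac12\big)^2d\pi\le\frac3n+O(\delta)=O(K^{-49}).
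\end{equation}

On the other hand, let $\zeta(x)=1-2\xi_x$ on $Y\cap X^+$ and $\zeta=0$ elsewhere. Given $Y$ and the earlier variables, the expectation of $(f_i(x)-\frac12)\zeta(x)$ at a point $x\in Y\cap X^+$ is $v_i(x)=p_i(x)(1-p_i(x))$. The entropy of a bit with mean $p$ is at most $2\sqrt{p(1-p)}$. Hence \eqref{eq:entropy}, the chain rule and the Cauchy--Schwarz inequality give
\[
\frac\kappa3\le\E\sum_{x\in Y\cap X^+}2\sqrt{v_i(x)}\le2\Big(q\,\E\sum_{x\in Y\cap X^+}v_i(x)\Big)^{1/2}.
\]
Every point of $Y\cap X^+$ has $\pi$-measure at least $\tau/(2q)$. Averaging over $i\in I$, we conclude that
\[
\E\int\big(\bar f-\tfrac12\big)\zeta\,d\pi\ge\frac\tau{2q}\cdot\frac{\kappa^2}{36q}=\frac{K^{-24}}{72}.
\]
Since $|\zeta|\le1$ and $|\pi|\le1$, the left-hand side of \eqref{eq:small} is at least $K^{-48}/72^2$. This is a contradiction for large $q$.
\end{proof}

\section{Concluding Remarks}

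\begin{itemize}
\item The main remaining question is whether $M(q)\le C^q$ for an absolute constant $C$. In \eqref{eq:potential}, the height term costs about $(q/K)\log q$ and the term involving $\Phi$ costs about $qK^{151}$, up to powers of $\log\log q$. The exponent $151$ can be reduced with more care. However, as long as the second cost is $q$ times a positive power of $K$, this method leaves a power of $\log q$ in the bound.
\item A family with star number $\mathfrak s$ and threshold dimension $\mathfrak t$ has no pattern of order $\max(\mathfrak s,\mathfrak t)+1$. Hence Theorem~\ref{thm:upper} improves the bound $(1+\mathfrak s+\mathfrak t)^{O(d)}$ of~\cite{hs} when the VC-dimension $d$ is large and comparable to $\mathfrak s+\mathfrak t$. In view of the Sauer--Shelah lemma, it is natural to ask whether $\big((\mathfrak s+\mathfrak t)/d\big)^{O(d)}$ is also an upper bound. This would imply $M(q)\le C^q$.
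\end{itemize}

\appendix
\section{The height of a pair}

The following argument is due to Hanneke and Shaeiri~\cite{hs}.

\begin{proof}[Proof of Lemma~\ref{lem:height}]
For a family $R$ and a set $T$, let $\Pi_R(T)$ be the product, over the three types $s$, of the largest order of an $s$-pattern of $R$ contained in $T$. We prove by induction on $j\ge0$ that if $\hgt(R,U)\ge j$, then there is a set $S\subs U\cap D(R)$ of size $2^j$ such that
\[
|T|\le(3/2)^j\,\Pi_R(T)^2\qquad\text{for all }T\subs S.
\]
For $j=0$, take any point of $U\cap D(R)$.

For the inductive step, take the sets $S_1,S_2$ given by two separated subpairs $(R_1,U_1)$ and $(R_2,U_2)$ of height at least $j$. They are disjoint, and we put $S=S_1\cup S_2$. Let $T=T_1\cup T_2$ with $T_a\subs S_a$. The members of $R_{3-a}$ agree at each point of $T_a$. So there is a set $T_a'\subs T_a$ with $|T_a'|\ge|T_a|/2$ on which they all take one and the same value. By Lemma~\ref{lem:join}, for one of the three types, any pattern of $R_1$ in $T_1'$ can be joined with any pattern of $R_2$ in $T_2'$. Therefore
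\[
\Pi_R(T)\ge\Pi_{R_1}(T_1')+\Pi_{R_2}(T_2').
\]
By symmetry, we may assume that $\Pi_{R_1}(T_1')\le\Pi_R(T)/2$. Then
\[
|T|\le2|T_1'|+|T_2|\le(3/2)^j\big(\tfrac12\Pi_R(T)^2+\Pi_R(T)^2\big)=(3/2)^{j+1}\Pi_R(T)^2,
\]
which completes the induction. Taking $T=S$ gives $(4/3)^j\le q^6$, and so $j\le15\ell$.
\end{proof}

\end{document}
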